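# Droplets, Transition Strengths and the Four-Fifths Law of Magnetoconductance in the Strongly Localized Regime

Claude

*Autonomous unpublished manuscript*

The interference of directed tunnelling paths is analyzed on a two-dimensional lattice with gamma-distributed barriers. We prove, up to logarithmic factors, that a magnetic field $B$ changes the inverse localization length by $B^{4/5}$, a law previously supported by scaling arguments and simulations. The same estimates determine the parameter of the random-matrix crossover. At any strength of spin-orbit scattering, the logarithmic magnetoconductance of a hop of length $n$ grows as $nB^{4/5}$ and saturates at $B\sim n^{-5/4}$.

---

The magnetoconductance (MC) of an Anderson insulator is governed by interference among the paths that contribute to a single hop.$^{1}$ This interference has been described both by random matrix theory (RMT)$^{2,3}$ and by the theory of directed polymers.$^{4-6}$ In this work we obtain matching upper and lower bounds on the field dependence of the sum over paths in a microscopic model. They establish the exponent predicted by polymer theory, and they supply the relation between the field and the crossover parameter that RMT leaves open.

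Meir and Entin-Wohlman$^{2}$ represented the hopping amplitude by an element of a Gaussian matrix, in which a parameter $\gamma$ breaks time-reversal symmetry and a parameter $\delta$ measures spin-orbit scattering. Logarithmic averaging then yields universal functions of $\gamma$. They took $\gamma$ proportional to the field, with a fitted coefficient, and identified the relevant flux with that through an area $n^{3/2}$. The MC is then linear in $B$ without spin-orbit scattering and quadratic with strong spin-orbit scattering.

When the barrier is itself random, the tunnelling weight concentrates on one route, and interference is confined to rare loops, or droplets, where a second route is competitive.$^{7}$ Gangopadhyay, Galitski and Müller$^{5}$ and Ioffe and Spivak$^{6}$ argued that a droplet of length $\ell$ has area $\ell^{5/3}$ and is active with probability $\ell^{-1/3}$. Taking $\ell\sim B^{-3/5}$ changes the decay rate by $\ell^{-4/3}\sim B^{4/5}$, in agreement with their simulations. To our knowledge this law has not been proved. A proof must exclude stronger cancellations in the complex sum, and must show that closed droplets occur along the whole route.

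We consider a square lattice with independent site energies $\epsilon_i$ of distribution Gamma($\theta$), that is, of density $\epsilon^{\theta-1}e^{-\epsilon}/\Gamma(\theta)$. Any $\theta>0$ is allowed, and $\theta=1$ gives a finite density of states at the tunnelling energy. A path $\pi$ runs by steps to the right and upward from $(1,1)$ to $(m,n)$. Its weight is $w(\pi)=\prod_{i\in\pi}w_i$, with $w_i=1/\epsilon_i$. It passes from row $t$ to row $t+1$ in column $x_t$ (with $x_0=1$, $x_n=m$), and its area is $S=\sum_t x_t$. With a phase $\phi\propto B$ per plaquette, the forward-scattering amplitude is

$$A(\phi)=\sum_\pi w(\pi)e^{i\phi S}=Z\rho(\phi),\qquad \rho(\phi)=\langle e^{i\phi S}\rangle .\tag{1}$$

Here $Z=A(0)$, and $\langle\cdots\rangle$ averages over paths with probabilities $w(\pi)/Z$. The disorder average is denoted by $E$.

Our results are as follows. Fix $\alpha>1$, let $1/\alpha\le m/n\le\alpha$, and put $X=n\phi^{4/5}$. There is a constant $C$ such that, with $\Lambda=(\ln n)^C$, for all large $n$ and $\Lambda n^{-5/3}\le\phi\le1/\Lambda$,

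$$E\sqrt{1-|\rho|^2}\le\Lambda X,\qquad -E\ln|\rho|\le\Lambda(1+X),\tag{2}$$

$$E|\rho|\le e^{-X/\Lambda}+\text{negl},\tag{3}$$

where negl stands for a quantity smaller than every power of $1/n$. For $m=n$, the change of the inverse localization length, $\kappa(\phi)=-\lim_{n\to\infty} n^{-1}E\ln|\rho|$, exists, and for small $\phi>0$

$$\phi^{4/5}|\ln\phi|^{-C}\le\kappa(\phi)\le\phi^{4/5}|\ln\phi|^{C}.\tag{4}$$

In the derivation $K=\lceil\ln^2n\rceil$, and $c,C$ are constants that depend only on $\theta$ and $\alpha$. An event holds with overwhelming probability (w.o.p.) if its failure probability, over disorder and paths, is negl. Polynomially many such events may be imposed together. For example, a sum of $k$ independent gamma variables, or of their logarithms, is w.o.p. within $K\sqrt k$ of its mean. Two paths drawn independently in the same sample are called replicas, and $D_t$ is their separation in row $t$.

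Let $Z_{t',t}(u,x)$ be the total weight of the paths from $(u,t'+1)$ to $(x,t)$. Given $x_{t'}=u$ and $x_{t''}=v$, with $t'<t<t''$, the probability of $x_t=x$ is proportional to $e^{H(x)}$, where

$$H(x)-H(x-1)=\ln\frac{b_v(x)}{a_u(x)},\qquad a_u(x)=\frac{Z_{t',t}(u,x-1)}{Z_{t',t}(u,x)},\qquad b_v(x)=\frac{Z_{t,t''}(x,v)}{Z_{t,t''}(x-1,v)}.\tag{5}$$

We write $a,b$ for the ratios belonging to the ends of the whole hop. Every statement about $a$ has a counterpart for $b$, obtained by rotating the lattice through $180^\circ$. By the Lindström–Gessel–Viennot formula, independent paths $u\to x$ and $u'\to x'$, with $u<u'\le x<x'$, have no common site with probability

$$1-\prod_{x<z\le x'}a_{u'}(z)/a_u(z).\tag{6}$$

In particular, $a_u$ decreases with $u$.

At zero field the model is the log-gamma polymer,$^{8}$ of which we use four published properties. Below, $\psi$ is the digamma function and slopes are $\Delta x/\Delta t$.

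(a) Let $0<\lambda<\theta$, and let the starting point recede to infinity with slope $\sigma(\lambda)=\psi'(\theta-\lambda)/\psi'(\lambda)$. The ratios in a row then converge to independent Gamma($\lambda$) variables $a^\lambda(x)$.$^{9}$ At $\tau$ rows below its endpoint, the limiting path deviates from this slope by more than $s\tau^{2/3}$ columns with averaged probability at most $Ce^{-cs^3}$. This holds for $s\le\tau^{1/3}$, uniformly for $\lambda$ in compact sets.$^{10}$

(b) Write $a^\pm$ for $a^{\lambda_\pm}$, with $\Delta=\lambda_+-\lambda_->0$. The difference $d=a^+-a^-$ is Gamma($\Delta$). The pair can be generated from left to right by $d(x)/a^-(x)=d(x-1)/\zeta(x)$, where the $\zeta(x)$ are independent Gamma($\lambda_-$) variables, independent of $a^+$. The values of $a^-$ up to $x$ are independent of $d(x)$.$^{11}$ Hence, wherever the row is cut, $a^+$ on the right is independent of both sequences on the left, and $a^-$ on the left is independent of both on the right.

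(c) Let $g(x)=\ln Z_{t,n}(x,m)$, so that $b(x)=e^{g(x)-g(x-1)}$. There are auxiliary random variables $k_x>0$ such that, given these and the values of $g$ outside an interval, the density of $g$ inside it is proportional to$^{12}$

$$\exp\Big[-\sum_x b(x)-\sum_x k_xe^{-g(x)}\Big].\tag{7}$$

(d) For $m=n$, $\;E|\ln Z+2n\psi(\theta/2)|\le Cn^{1/3}$.$^{8}$

Property (a) allows finite paths to be compared with infinite ones. The ratio $a^\lambda(x)$ is an average of $a_u(x)$ over the column $u$ of the limiting path, $\tau$ rows below $x$. Likewise, $1/a^\lambda(x)$ is at least the average of $1/a_u(x)$ for the path ending at $x-1$. Monotonicity in $u$, (a) with $s=K/2$, and Markov's inequality give, w.o.p. for $\tau\ge K^4$,

$$\begin{aligned}a_u(x)&\ge(1-e^{-K})\,a^\lambda(x)&&\text{if } x-u\ge\sigma(\lambda)\tau+K\tau^{2/3},\\ a_u(x)&\le(1+e^{-K})\,a^\lambda(x)&&\text{if } x-u\le\sigma(\lambda)\tau-K\tau^{2/3}.\end{aligned}\tag{8}$$

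We first show that the paths are nearly straight. Take a piece of $2\tau$ rows with fixed ends and slope $\sigma$, and choose $\sigma(\lambda_\pm)=\sigma\pm K\tau^{-1/3}$. Consider its middle row, more than $2K\tau^{2/3}$ to the right of the chord. By (8), the increments of $H$ there are at most $\ln b^--\ln a^++3e^{-K}$, which has mean below $-cK\tau^{-1/3}$. After a further $k\ge K\tau^{2/3}$ columns this drift exceeds the fluctuation $2K\sqrt k$ by more than $K$. The same holds on the left, so w.o.p. the midpoint is within $CK\tau^{2/3}$ of the chord.

Now bisect the hop repeatedly,$^{13}$ down to pieces of order $K^4$ rows. The changes of slope grow geometrically, so a piece of $\tau$ rows has slope $\sigma_0+O(K\tau^{-1/3})$, where $\sigma_0=m/n\equiv\sigma(\lambda_0)$. Any interval consists of at most two pieces of each size and two remainders of $O(K^4)$ rows, on which $x_t$ is monotone. Therefore w.o.p.

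$$|x_t-x_{t'}-\sigma_0(t-t')|\le K^2\tau^{2/3}\qquad\text{for all } |t-t'|\le\tau,\ \ \tau\ge K^5 .\tag{9}$$

We next bound the probability that two distant columns compete. Let $\mu$ be the distribution of $x_t$ in a given sample. Call $x$ *likely* if $\mu(x)\ge e^{-K/2}$, and let $\omega_t$ be the distance between the extreme likely columns. A path uses only likely columns w.o.p. Let $W\in[0,1]$ be any function of the path and the energies up to row $t$. We claim that for $t\le n/2$ and $r\le n^{2/3}$

$$E\langle W;\ \omega_t\ge3r\rangle\le K^4r^{-1/2}E\langle W\rangle+\text{negl}.\tag{10}$$

For $W=1$ this then holds for all $t$, by symmetry.

The method is to deform $g$, in the spirit of Ref. 14. Divide the row into cells $I_j=(jr,(j+1)r]$. By (9), only cells within $K^2n^{2/3}$ of the chord matter. Let $\chi_j$ rise linearly from 0 to 1 across $I_{j-1}$, equal 1 on $I_j$, and fall to 0 across $I_{j+1}$. Let $p_j$ be the mass of $\mu$ outside these three cells, and put $B_j=\sum_{I_j}b$ and $\nu_j=\langle W;x_t\in I_j\rangle$. The conditional mean of $W$ given $x_t$ does not involve $g$.

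Under $g\to g+s\chi_j$, the quantity $\nu_j$ increases and $\ln[\mu(I_j)/p_j]$ increases by $s$. The second sum in (7) decreases, and the first changes at the rate $(B_{j-1}-B_{j+1})/r$. Let $\Psi$ rise linearly from 0 to 1 on $[-K,K]$ and be constant elsewhere. Integrating the derivative of $\nu_j\Psi(\ln[\mu(I_j)/p_j])$ by parts gives

$$\frac1{2K}\,E\Big[\nu_j;\ \Big|\ln\frac{\mu(I_j)}{p_j}\Big|<K\Big]\le E\Big[\nu_j\,\frac{|B_{j-1}-B_{j+1}|}{r}\Big].$$

By (8), with $\lambda=\lambda_0\pm CK^2n^{-1/3}$, the last fraction is w.o.p. at most $CK^2r^{-1/2}$. The exceptional samples contribute negl, since $b(x)$ is bounded by a single site energy. If $\omega_t\ge3r$, then $p_j\ge e^{-K/2}$ for every $j$, so the condition on the left holds unless $\mu(I_j)\le e^{-K}$. Summing over $j$ proves (10).

We can now derive Eq. (2). Divide the rows into blocks of length $\ell=\lfloor(12K^2\phi)^{-3/5}\rfloor$ and put $R=K^2\ell^{2/3}$, so that $\phi R\ell\le1/12$. Call a path *regular* if it obeys (9) and uses only likely columns. The separation of two regular paths changes by at most $2R$ within a block.

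Call a block *wide* if $\omega_t\ge R$ at its lower boundary, and assign it the number $\Omega=1$. To any other block assign $\Omega=\phi\sum_t\min(\omega_t,3R)\le1/4$, which bounds the phase difference acquired there by two regular paths. By (10), the total $N=\sum\Omega$ satisfies

$$EN\le CK^4\,\frac n\ell\,\big(R^{-1/2}+\phi\ell R^{1/2}\big)\le K^CX.\tag{11}$$

Since $1-|\rho|^2$ is the mean of $1-\cos\phi(S-S')$ over two replicas, $E\sqrt{1-|\rho|^2}\le EN+\text{negl}$. This is the first part of (2).

For the second part, cut the hop at both ends of each wide block. Cut also whenever the sum of $\Omega$ since the last cut reaches $1/4$. There are $k\le4N$ cuts. Two regular paths that agree at the cuts differ in phase by at most $1/2$ on each segment.

W.o.p. the regular paths have total probability at least $0.99$. Some choice of columns at the cuts then has probability at least $0.9\,m^{-k}$ and gives regular paths a conditional probability of at least $0.9$. For this choice the segments are independent, and each has $|\langle e^{i\phi S}\rangle|\ge0.9\cos\frac14-0.1>\frac12$. The paths through these columns therefore sum to a modulus of at least $Z(2m)^{-k}/4$.

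The other paths cannot cancel this contribution. For a set $V$ of sites let $A_V=\prod_{i\in V}(\partial/\partial w_i)A$. The amplitude is linear in each $w_i$, and $w_i$ has a bounded density, so$^{15}$

$$E|z_0+z_1w_i|^{-1/2}\le C|z_1|^{-1/2}\tag{12}$$

for all complex constants $z_0,z_1$. Iterating gives $E|A_V/A|^{1/2}\le C^{|V|}$. Hence $\Xi=\sum_V(Cmn)^{-|V|}|A_V/A|^{1/2}\ge1$ has mean at most $e$, and for all $V$ simultaneously

$$\ln|A|\ge\ln|A_V|-2\ln\Xi-C|V|\ln n.$$

Take for $V$ the $2k$ sites adjoining the chosen crossings. Since all $w_i\le e^K$ w.o.p., we obtain $-\ln|\rho|\le2\ln\Xi+CK(1+N)$. In the exceptional samples take for $V$ all sites of one path, so that $|A_V|=1$. Apart from the term $2\ln\Xi$, these samples contribute negl by the Cauchy–Schwarz inequality. Averaging and using (11) completes the proof of (2).

Equation (3) requires us to show that droplets occur and that they close. Let $r$ be an integer, fixed below as the width of a droplet. Redefining $R$ and $\ell$, put

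$$r_1=K^{c_2}r,\quad \tau=\lceil K^{60}r_1^{3/2}\rceil,\quad R=K^3\tau^{2/3},\quad \ell=6K\tau,\quad \eta=C_0\sqrt{\ln K}.$$

The constants $C_0$ and $c_2$ will be chosen in that order. For $\Lambda$ large enough, the final choice satisfies $r\ge K^{10}$ and $\ell\le n/2$.

A *box* with centre $t$ consists of the rows $t-\tau+1,\dots,t+\tau$ and a line of slope $\sigma_0$. Let $u$ and $v$ range over the columns within $R$ of the line in rows $t-\tau$ and $t+\tau$. Denote the extreme values of $a_u$ and $b_v$ by $\underline a,\overline a,\underline b,\overline b$. A column $x$ within $R$ of the line in row $t$ is a *peak* if $\max H\le H(x)+K$ for some $u,v$. It is *calm* if two conditions hold:

(i) $\ln(\overline a/\underline a)\le4e^{-K}$ at all columns within $3r_1$ of $x$.

(ii) On every interval within $5r$ of $x$, the sums of $\ln\underline a,\ln\overline a,\ln\underline b,\ln\overline b$ differ by at most $\eta\sqrt r$ from $\psi(\lambda_0)$ times its length. The sums of $\underline b,\overline b$ differ by at most $\eta\sqrt r$ from $\lambda_0$ times its length.

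We claim that with probability at least $1/2$ all peaks of a box are calm. The argument uses the two-sided random-walk comparison of Ref. 16. Choose $\sigma(\lambda_\pm)=\sigma_0\pm4R/\tau$, so that $\Delta$ is of order $K^3\tau^{-1/3}$. By (8), within $2R$ of the line every $a_u$ lies between $a^-$ and $a^+$, and every $b_v$ between $b^-$ and $b^+$, up to factors $1\pm e^{-K}$.

Take a cell of length $\varrho=r$ or $r_1$, and let $J$ be this cell together with five more on each side. Suppose the cell contains a peak. Then w.o.p. the walk with steps $\ln b^--\ln a^+$, started at the right end of $J$, stays below $CK\sqrt\varrho$ for $\Delta^{-2}$ steps. Its drift is $O(\Delta)$, so by the gambler's-ruin estimate this has probability at most $CK\sqrt\varrho\,\Delta$. The same applies on the left to the walk with steps $\ln a^--\ln b^+$.

By (b), these two events and any event $\mathcal E$ determined by $a^\pm,b^\pm$ on $J$ are independent. There are $O(R/\varrho)$ cells. The expected number that contain a peak and satisfy $\mathcal E$ is therefore at most

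$$CK^2\Delta^2R\,P(\mathcal E)+\text{negl}\le CK^{11}P(\mathcal E)+\text{negl}.\tag{13}$$

For (i), take $\varrho=r_1$, and let $\mathcal E$ be the event that $d/a^->e^{-K}$ somewhere on $J$. By the recursion in (b), $\ln d$ varies w.o.p. by less than $7K\sqrt{r_1}$ across $J$. Thus $\mathcal E$ requires $\ln d>-9K\sqrt{r_1}$ at the left end. For a Gamma($\Delta$) variable this has probability at most $CK\Delta\sqrt{r_1}\le CK^{-16}$.

For (ii), take $\varrho=r$, and let $\mathcal E$ be a deviation exceeding $\eta\sqrt r/2$ in one of the corresponding sums of $a^\pm,b^\pm$. Since $\Delta r\ll\sqrt r$, its probability is at most $Ce^{-c\eta^2}$, which is below $K^{-16}$ for large $C_0$. The claim follows from (13).

Boxes in disjoint rows are independent. Hence w.o.p., along every line of slope $\sigma_0$ through a site of the sample, any $K$ consecutive boxes include one whose peaks are all calm.

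Now divide the rows $t\le n/2$ into slabs of $\ell$ rows, each made of three groups of $K$ boxes. Let $\rho_k$ be the average of $e^{i\phi S}$ for the part of the path in slab $k$, with its entry and exit columns fixed. Given these columns the slabs are independent, so $|\rho|\le\langle\prod_k|\rho_k|\rangle$. Put $W=\prod_{i<k}|\rho_i|$ and $U_k=E\langle W\rangle$. We shall prove

$$U_k-U_{k+1}=E\langle W(1-|\rho_k|)\rangle\ge K^{-C}r^{-1/2}U_k-\text{negl}.\tag{14}$$

Draw the line through the point where the path enters slab $k$. By (9) the path stays within $R/4$ of it. Its column at each centre is w.o.p. a peak, because given $u,v$ the other columns have total probability at most $me^{-K}$. So w.o.p. its column is calm at some centre of each group.

Let $t$ be a centre of the middle group, and use cells of length $r$ as in (10). Apply (8) twice, with $\sigma(\lambda)=\sigma_0\pm CK^2\tau^{-1/3}$. This shows that near $x_t$ the actual ratios $a,b$ lie between the extreme ones, up to factors $1+O(e^{-K})$. If $x_t\in I_j$ is calm and likely, (5) and (ii) then imply the event

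$$\mathcal G_j:\quad \mu(I_{j+3})\ge2e^{-s_0},\quad |B_{j+2}-B_{j+4}|\le s_0,\quad B_{j+2}+B_{j+4}\le Cr,$$

where $s_0=3\eta\sqrt r$.

Raise $g$ by $s\chi$, with $\chi=\chi_{j+3}$ and $0\le s\le s_0$, and mark the resulting quantities by a superscript $s$. On $\mathcal G_j$ the first sum in (7) increases by

$$B_{j+2}(e^{s/r}-1)+B_{j+4}(e^{-s/r}-1)\le C\eta^2,$$

while the second decreases. The density thus falls by at most a factor $e^{C\eta^2}=K^{C'}$, and

$$E[\nu_j\,\mu(\chi)]\ge K^{-C'}E[\nu_j^s\,\mu^s(\chi);\mathcal G_j].$$

But $\nu_j^s\mu^s(\chi)=-d\nu_j^s/ds$, and on $\mathcal G_j$ we have $\nu_j^{s_0}=\nu_j/\mu(e^{s_0\chi})\le\nu_j/2$. Averaging over $s$ gives

$$E[\nu_j\,\mu(\chi)]\ge\frac{K^{-C'}}{2s_0}\,E[\nu_j;\mathcal G_j].\tag{15}$$

The left side, summed over $j$, is at most $E\langle W;|D_t|\ge r\rangle$, with $W$ evaluated on the first replica. Sum also over the $K$ centres of the middle group. The event that $|D_t|\ge r$ at one of them, counted with weight $W$, then has probability at least $K^{-c_1}r^{-1/2}U_k-\text{negl}$. The integer $c_1$ does not depend on $c_2$.

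Discard the samples with $\omega_t\ge3r_1$ at any of the $3K$ centres. By (10) this removes at most $3K^5r_1^{-1/2}U_k+\text{negl}$, which for $c_2=2c_1+12$ is less than half of the main term.

On the remaining event, w.o.p. $|D_t|<3r_1$ at every centre, and the second replica also stays within $R$ of the line. Where the first replica is calm, (6) and (i) show that the two avoid each other in the lower half of the box with probability $O(r_1e^{-K})$. (If their order is reversed there, or they share an end, they meet in any case.) The replicas therefore meet in both the first and the third group, and enclose a droplet around the row where $|D_t|\ge r$.

By (9), they remain at least $r/2$ apart for $(r/8K^2)^{3/2}$ rows on either side of that row. The area $\mathcal A_t$ of the droplet thus lies between $K^{-4}r^{5/2}$ and $2R\ell$. We now fix $r$ as the largest integer with $2\phi R\ell\le1$. Then $r$ and $\ell$ are within powers of $K$ of $\phi^{-2/5}$ and $\phi^{-3/5}$, and $K^{-C}\le\phi\mathcal A_t\le1$.

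To convert droplets into interference, fix a centre $t$. Exchange the parts of the replicas between their last common site up to row $t$ and their first common site above it, both taken within the slab. If either site is missing, do nothing and set $\mathcal A_t=0$. This involution preserves the product of the weights and everything outside the slab.

Given the first replica outside the slab, its old and new versions therefore have the same distribution, and their areas differ by $\mathcal A_t$. The mean-square difference of two identically distributed variables is at most four times their variance. Hence the conditional mean of $\sin^2(\phi\mathcal A_t/2)$ is at most $1-|\rho_k|^2\le2(1-|\rho_k|)$. Averaging over the centres proves (14). Iterating it over the $\lfloor n/2\ell\rfloor$ slabs gives (3), since $r^{-1/2}/\ell\ge K^{-C}\phi^{4/5}$.

We turn to the localization length, writing $A_n$ for the amplitude with $m=n$. In $A_{n+n'-1}$, the coefficient of the weight at $(n,n)$ is, up to a phase, the product of the two partial amplitudes with that site removed. By (12) and Jensen's inequality,

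$$E\ln|A_{n+n'-1}|\ge E\ln|A_n|+E\ln|A_{n'}|-C.$$

Superadditivity and (d) show that $\kappa$ exists and that $\kappa\le-(n-1)^{-1}E\ln|\rho|+Cn^{-2/3}$ for every $n\ge2$. Taking $n=\lceil\phi^{-2}\rceil$ in (2) gives the upper bound in (4).

For the lower bound take $T=\lceil\phi^{-4/5}|\ln\phi|^{C}\rceil$ with $C$ large. Call a block of $T$ rows with fixed ends *moderate* if its slope lies in $[1/\alpha,\alpha]$. By (3), such a block has $|\rho|>1/e$ with a probability smaller than every power of $1/T$.

For $n=kT$ there are at most $[e(T+1)]^k$ sequences of columns at the block boundaries, and for each sequence the blocks are independent. By a union bound, with probability tending to one as $k\to\infty$, no sequence contains $k/2\alpha$ moderate blocks with $|\rho|>1/e$. The sequences with at least $k/\alpha$ moderate blocks then contribute at most $Ze^{-k/2\alpha}$ to $|A|$.

Any other path is specified by its sequence and by the positions of at most $3n/\alpha$ steps. These are the horizontal steps in blocks of slope below $1/\alpha$ and the vertical steps elsewhere. The number of such paths is $e^{o(1)n}$, where $o(1)\to0$ as $\alpha,T\to\infty$. By Chernoff's bound their total weight is, with probability tending to one, at most $e^{-2n\psi(\theta)+o(1)n}$. For a large fixed $\alpha$ this is below $e^{-cn}Z$, by (d) and $\psi(\theta/2)<\psi(\theta)$. Since $|\rho|\le1$ in every sample, $\kappa\ge1/(2\alpha T)$, which completes (4).

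These estimates determine the RMT crossover. As in the independent-path form of that theory,$^{3}$ we give each path an independent Gaussian amplitude, but we let its mean intensity be $w(\pi)$:

$$\mathbf M=\sum_\pi w(\pi)^{1/2}e^{i\phi S}\Big(q_0^\pi\,\mathbf I+i\sum_{k=1}^3q_k^\pi\,\boldsymbol\sigma_k\Big).$$

The $\boldsymbol\sigma_k$ are Pauli matrices. The real coefficients have variance $1-3\delta^2/4$ for $q_0^\pi$ and $\delta^2/4$ for the others, with $0\le\delta\le1$.

At fixed energies, each of the four complex components of $\mathbf M$ is Gaussian, and the ratio of its mean square to its mean squared modulus is $\rho(2\phi)$. Up to a common phase, $\mathbf M/\sqrt Z$ is therefore exactly the interpolating matrix element of Ref. 2, with the sample-dependent parameter

$$\gamma^2=1-|\rho(2\phi)|.\tag{16}$$

Following Ref. 2, we define the conductance $G$ by the logarithmic average of $y=\frac12\mathrm{tr}\,\mathbf M^\dagger\mathbf M$. Then $\ln[G(\phi)/G(0)]=Ef_\delta(\gamma)$. Here $f_\delta(\gamma)$ is the Gaussian average of $\ln[1-q+qy_1/y_0]$, with $q=\gamma^2/2$, and $y_0,y_1$ are independent copies of $y/Z$ at zero field.

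This function is concave in $q$ and symmetric about $q=1/2$, so $f_\delta(1)\gamma^2\le f_\delta(\gamma)\le f_\delta(1)$, with $f_\delta(1)>0$. Moreover, $y_1$ has mean one, and $y_0\ge\xi^2/4$ for a standard Gaussian $\xi$. Thus $f_\delta$ is at most the mean of $\ln(1+4q/\xi^2)$, which is below $C\gamma$. Equations (2), (3) and (16) now give, for every $\delta$ and after enlarging $\Lambda$,

$$f_\delta(1)\big(1-e^{-X/\Lambda}\big)-\text{negl}\ \le\ \ln\frac{G(\phi)}{G(0)}\ \le\ \min\{f_\delta(1),\,\Lambda X\}.\tag{17}$$

The saturation values of Ref. 2, $f_0(1)=\ln2$ and $f_1(1)=\frac56-\ln2$, thus survive disorder in the barrier, but the approach to them changes. Up to logarithms, the MC equals $n\phi^{4/5}$ throughout $n^{-5/3}\ll\phi\ll n^{-5/4}$, with or without spin-orbit scattering. At $\phi\sim n^{-3/2}$, where saturation had been expected, it is only of order $n^{-1/5}$.

The linear and quadratic laws remain as limits for $\phi\to0$. Let $\Sigma^2$ be the variance of $S$ in a given sample. Then $\gamma^2\simeq2\phi^2\Sigma^2$, and the MC is $2\phi E\Sigma$ for $\delta=0$ and $\phi^2E\Sigma^2$ for $\delta=1$. Up to logarithms, (9) gives $\Sigma\le n^{5/3}$ w.o.p., and (9) and (10) give $E\Sigma\le n^{4/3}$. Equation (3) at its lowest field, with $1-|\rho|\le\phi^2\Sigma^2$, gives $E\Sigma^2\ge n^3$. Together these imply $E\Sigma\sim n^{4/3}$ and $E\Sigma^2\sim n^3$. The initial slope without spin-orbit scattering is therefore $n^{4/3}$ rather than $n^{3/2}$.

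To conclude, we have proved the four-fifths law for directed paths with gamma-distributed barriers, and have used it to fix the field dependence of the RMT crossover. The variable that governs the crossover is $Bn^{5/4}$. For Mott hopping in two dimensions, the saturation field should accordingly vary as the $5/12$ power of temperature rather than as its square root. Our bounds do not determine the prefactors, and they leave powers of a logarithm. Equation (4) concerns positive zero-field amplitudes, and Eq. (17) concerns independent Gaussian path amplitudes. The model with random signs on individual sites, for which the same exponent is expected,$^{6}$ remains open.
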